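\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\area}{\mathsf{Area}}
\newcommand{\rad}{\mathsf{Rad}}

\title[A short proof of linear isoperimetry for surfaces]{A short proof of linear isoperimetry for surfaces in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arenas and Wise that word-hyperbolic groups have linear isoperimetric functions for surface diagrams of every topological type. The proof uses hyperbolicity only through the inequality for discs, and it removes their hypothesis on torsion.
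\end{abstract}

\maketitle

\section{Introduction}

A compact $2$-complex $X$ has word-hyperbolic fundamental group exactly when its null-homotopic loops bound disc diagrams of area linear in their length. Arenas and Wise \cite[Theorem~3.1]{AW22} proved that a linear bound then also holds for diagrams of genus $g$ with $n$ boundary paths, provided that no boundary path represents a non-trivial element of finite order. The best such bound is their $(g,n)$-isoperimetric function $f_{gn}$, recalled in Definition~\ref{def:fgn}. Our purpose is to deduce their theorem directly from the case of discs.

\begin{theorem}\label{thm:intro}
Let $X$ be a compact combinatorial complex with $\pi_1X$ hyperbolic. There is a constant $K$, and for each $g\geq 0$ and $n\geq 1$ a constant $C_{gn}$, such that $f_{gn}(m)\leq Km+C_{gn}$ for all $m$.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. It allows arbitrary boundary paths, which answers \cite[Question~1.4]{AW22}. It also produces a diagram homeomorphic to the given one, even if the given one is compressible in $X$. Orientable and nonorientable diagrams are treated together.

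\subsection{Cutting an annulus}
The idea is already visible for a least-area annular diagram $S$. Cutting $S$ along a shortest path $w$ between its boundary circles gives a disc, so
\[\area(S)\ \leq\ M\big(|\partial S|+2|w|\big)\]
for some constant $M$. The usual next step is to bound $|w|$ in terms of $|\partial S|$ using thin quadrilaterals. But it is enough to bound $|w|$ by a constant plus a \emph{small multiple of $\area(S)$}, since that multiple can be moved to the left-hand side.

A bound of this kind holds in every compact complex and in every genus. The level sets of the distance to $\partial S$ are disjoint, so one of roughly the first $\epsilon\,\area(S)$ of them has length bounded in terms of $\epsilon$. The part of $S$ beyond that level is a least-area solution to one of finitely many filling problems, and so has bounded size. Thus every vertex is within $\epsilon\,\area(S)+C$ of the boundary, and $S$ can be cut into discs along a bounded number of paths of comparable length.

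\subsection{Related results}
The proof in \cite{AW22}, preceded in genus $0$ by \cite{Are20}, adapts Gromov's decomposition of a surface into ideal triangles \cite{Gro87}. It trims the resulting infinite diagram, divides it into bands, and controls the bands using quasigeodesics and the annular isoperimetric inequality. None of these steps is needed here, and the annular inequality comes out as a special case.

Diagrams on surfaces also describe solutions of quadratic equations, as in the work of Ol'shanskii \cite{Ols89}. See \cite{GL92,KMTV17} for such equations in hyperbolic groups. Using limit groups and the shortening argument, Debruille recently showed that in a torsion-free hyperbolic group a fixed system of equations, when solvable, has a solution of length linear in the length of its parameters \cite[Theorem~1.4]{Deb26}. This gives another route to linear area bounds for maps of surfaces in the torsion-free case.

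Our tools are not new. The combination of a short level set with short paths in a breadth-first tree comes from the separator theorems of Lipton and Tarjan \cite{LT79} and of Gilbert, Hutchinson and Tarjan \cite{GHT84}. In particular, Lemma~\ref{lem:cut} is a form of the standard tree--cotree decomposition \cite{Epp03}. Papasoglu used short level sets to study isoperimetry on surfaces of bounded genus \cite{Pap09}, and radius bounds for disc diagrams in hyperbolic groups appear in \cite{GS02,Oll07}. Brick and Corson bounded the area of an annulus by cutting it open \cite{BC98}. What we add is the observation that minimality and finiteness alone bound the radius well enough to absorb the cost of the cuts.

\subsection{Further directions}
In \cite[Question~1.6]{AW22} it is asked whether one linear function bounds every $f_{gn}$. Our slope $K$ is independent of $g$ and $n$, but the additive term must grow with $g$ if the topological type is to be preserved (Remark~\ref{rem:genus}). The constant $C_{gn}$ comes from a maximum over a finite set, and we make no attempt to estimate it.

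\subsection{Structure of the paper}
Section~\ref{sec:classical} fixes terminology and states the one fact about hyperbolic groups that we use. Section~\ref{sec:main} contains the proof.

\section{Classical statements}\label{sec:classical}

Diagrams map into the $2$-skeleton, so we let $X$ be a compact connected combinatorial $2$-complex. Fix an integer $\rho\geq 1$ such that every $2$-cell of $X$ has at most $\rho$ sides. All constants may depend on $X$.

\subsection{Diagrams}

\begin{definition}
A \emph{surface diagram} is a compact connected combinatorial $2$-complex $S$, together with a way of attaching $n\geq 1$ further $2$-cells to obtain a closed surface $\widehat S$. We call these the \emph{outer cells}. Their attaching maps are the \emph{boundary paths} of $S$. We write $|\partial S|$ for the total length of the boundary paths, $\partial S$ for the union of their images, and $\area(S)$ for the number of $2$-cells of $S$. A \emph{diagram in $X$} is a surface diagram with a combinatorial map $S\to X$.

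The \emph{genus} $g$ of $S$ is the genus of $\widehat S$. We put $\gamma(S)=2-\chi(\widehat S)$, so that $\gamma(S)\leq 2g$ whether or not $\widehat S$ is orientable. A \emph{disc diagram} has $g=0$ and $n=1$. A diagram is \emph{non-singular} if it is itself a surface with boundary.
\end{definition}

Disconnected diagrams are dealt with in Remark~\ref{rem:disconnected}. We disregard the diagram consisting of one vertex, for which there is nothing to prove. Thus $|\partial S|\geq 1$.

\begin{definition}
A \emph{refilling} of $S\to X$ is a diagram $S'\to X$ obtained by changing the cell structure on the space $S$, and its map to $X$, while keeping both unchanged on $\partial S$. A diagram is \emph{minimal} if none of its refillings has smaller area.
\end{definition}

A refilling lies in the same surface $\widehat S$ and has the same boundary paths. Every diagram has a minimal refilling.

\subsection{Isoperimetry}

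\begin{definition}[\cite{AW22}]\label{def:fgn}
The \emph{$(g,n)$-isoperimetric function} of $X$ sends $m$ to the least $f_{gn}(m)\geq 0$ with the following property. If $n$ closed paths of total length $m$ are the boundary paths of a genus $g$ diagram in $X$, then they are the boundary paths of one with area at most $f_{gn}(m)$.
\end{definition}

Recall that $\pi_1X$ is hyperbolic if and only if the $1$-skeleton of $\widetilde X$ is $\delta$-hyperbolic for some $\delta$. For the following, see \cite{Gro87} or \cite[III.H.2]{BH99}.

\begin{theorem}[Disc isoperimetry]\label{thm:disc}
If $\pi_1X$ is hyperbolic, there is a constant $N$ such that each null-homotopic closed combinatorial path of length $m$ in $X$ is the boundary path of a possibly singular disc diagram of area at most $Nm$.
\end{theorem}

\section{Linearity in every genus}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose $\pi_1X$ is hyperbolic. There is a constant $K$, and for each $g\geq 0$ and $n\geq 1$ a constant $C_{gn}$, such that every genus $g$ diagram $S\to X$ with $n$ boundary paths has a refilling $S'\to X$ with
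\[\area(S')\ \leq\ K|\partial S|+C_{gn}.\]
In particular, $\area(S')\leq k_{gn}|\partial S'|$, where $k_{gn}=K+C_{gn}$.
\end{theorem}

\noindent{\bf Organisation of the proof:} For a vertex $v$ of $S$, let $\dist(v)$ be its distance to $\partial S$ in the $1$-skeleton. The \emph{radius} $\rad(S)$ is the largest value of $\dist$. We show that:
\begin{enumerate}
\item the radius of a minimal diagram is sublinear in its area (Proposition~\ref{prop:radius});
\item a diagram can be cut into discs at a cost linear in its radius (Lemma~\ref{lem:cut});
\item a minimal non-singular disc has area linear in its perimeter (Lemma~\ref{lem:discs}).
\end{enumerate}
These are combined in Section~\ref{sec:end}. Only the third uses hyperbolicity.

\subsection{Minimal diagrams}
Let $\Gamma$ be a subgraph of $S$ that contains $\partial S$ and has no isolated vertices. To \emph{cut $S$ along $\Gamma$}, take a polygon for each $2$-cell of $S$, and glue two sides together whenever they run along the same edge outside $\Gamma$. The components of the resulting surface are the \emph{pieces}. They are non-singular diagrams in $X$, their boundaries map into $\Gamma$, and their interiors are identified with the components of $S-\Gamma$.

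\begin{lemma}\label{lem:pieces}
If $P$ is a piece of a minimal diagram $S$, then $P$ is minimal and $\gamma(P)\leq\gamma(S)$.
\end{lemma}

\begin{proof}
A refilling of $P$ alters only its interior, so it induces a refilling of $S$ with the same change in area. Hence $P$ is minimal.

Suppose $P$ has $k$ boundary circles, and shrink $P$ slightly so that it embeds in $\widehat S$. The complementary subsurface $W$ has $k$ boundary circles and no closed component, so $\chi(W)\leq k$. Thus $\chi(\widehat S)=\chi(P)+\chi(W)\leq\chi(P)+k=\chi(\widehat P)$.
\end{proof}

\begin{lemma}\label{lem:finite}
For all $g$ and $\ell$ there is a constant $B(g,\ell)$ bounding the area of every minimal non-singular diagram $P\to X$ with $\gamma(P)\leq 2g$ and $|\partial P|\leq\ell$.
\end{lemma}

\begin{proof}
Since $P$ has at most $\ell$ boundary circles, it can be identified with one of finitely many model surfaces. Orient the boundary circles of each model. Record the model of $P$, and the closed path in $X$ read along each of these circles. As $X$ is compact, there are finitely many possible records. If two diagrams have the same record then, after an isotopy matching up their boundaries, each is a refilling of the other. So minimal diagrams with the same record have the same area.
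\end{proof}

\subsection{The radius}

\begin{proposition}\label{prop:radius}
For each $g$ and each $\epsilon>0$ there is a constant $C$ such that every minimal diagram $S\to X$ with $\gamma(S)\leq 2g$ satisfies
\[\rad(S)\ \leq\ \epsilon\,\area(S)+C.\]
\end{proposition}

\begin{proof}
Put $A=\area(S)$ and $\ell=\lceil\rho^2/\epsilon\rceil$. For $i\geq 1$, let $U_i$ be the set of $2$-cells of $S$ having a vertex with $\dist\geq i\rho$. Let $Z_i$ be the set of edges having a cell of $U_i$ on exactly one of their two sides.

The function $\dist$ varies by less than $\rho$ on any $2$-cell, so $\dist>(i-1)\rho$ at all vertices of cells of $U_i$. In particular, these cells do not meet $\partial S$. An edge of $Z_i$ therefore lies between a cell of $U_i$ and a cell of $S$ not in $U_i$, and its endpoints satisfy $(i-1)\rho<\dist<i\rho$. Hence the sets $Z_i$ are pairwise disjoint. Together they contain at most $\rho A$ edges, so
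\[\#Z_i<\ell\qquad\text{for some}\qquad i\leq\frac{\rho A}{\ell}+1.\]

Cut $S$ along $\partial S\cup Z_i$. The cells of $U_i$ form a possibly empty collection of pieces with total boundary length $\#Z_i$. There are fewer than $\ell$ of these pieces, and each has area at most $B=B(g,\ell)$ by Lemmas~\ref{lem:pieces} and~\ref{lem:finite}. So $\#U_i\leq\ell B$.

Every vertex with $\dist\geq i\rho$ lies on a cell of $U_i$, so there are at most $\rho\ell B$ such vertices. Since $\dist$ takes every integer value from $0$ to $\rad(S)$, we obtain
\[\rad(S)\ \leq\ i\rho+\rho\ell B\ \leq\ \epsilon A+\rho+\rho\ell B.\qedhere\]
\end{proof}

\subsection{Cutting into discs}

\begin{lemma}\label{lem:cut}
Let $S$ have $\gamma(S)\leq 2g$ and at most $n$ boundary paths. Then $S$ can be cut into pieces that are discs, with total boundary length at most
\[|\partial S|+2(2g+n)\big(2\,\rad(S)+1\big).\]
\end{lemma}

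\begin{proof}
At each vertex outside $\partial S$, choose an edge leading to a vertex with smaller $\dist$. Following the chosen edges gives a \emph{descending path} of length at most $\rad(S)$ from any vertex to $\partial S$. Let $\Gamma_0$ be the union of $\partial S$ and the chosen edges. It contains every vertex and has at most $n$ components. Adding at most $n-1$ edges of $S$ gives a connected graph $\Gamma_1$. Let $T$ be a spanning tree of $\Gamma_1$.

A tree does not separate $\widehat S$, so the dual graph of $\widehat S$ has a spanning tree $T^*$ that crosses no edge of $T$. If $\widehat S$ has $v$ vertices, $e$ edges and $f$ two-cells, then the number of edges that neither lie in $T$ nor cross $T^*$ is
\[e-(v-1)-(f-1)\ =\ \gamma(S)\ \leq\ 2g.\]
Let $\Gamma_2$ be the union of $\Gamma_1$ with these edges. Every edge outside $\Gamma_2$ crosses $T^*$. So each piece obtained by cutting along $\Gamma_2$ consists of polygons glued in the pattern of a tree, and is a disc.

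Let $E$ be the set of edges of $\Gamma_2$ not in $\Gamma_0$, so that $\#E\leq 2g+n$. Let $\Gamma$ be the union of $\partial S$, the edges of $E$, and the descending paths from their endpoints. We pass from $\Gamma_2$ to $\Gamma$ by deleting the vertices outside $\Gamma$, each with its chosen edge, in decreasing order of $\dist$. Each has valence $1$ when it is deleted. Its deletion folds together two consecutive boundary edges of a piece, which remains a disc. So $\Gamma$ also cuts $S$ into discs.

There are at most $(2g+n)(2\,\rad(S)+1)$ edges of $\Gamma$ outside $\partial S$, and each contributes $2$ to the total boundary length of the pieces. An edge of $\partial S$ contributes at most $1$, since it borders an outer cell.
\end{proof}

\subsection{Filling the discs}
Substituting a singular disc diagram for a piece could change the topology of $S$. We avoid this by thickening the diagrams of Theorem~\ref{thm:disc}.

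\begin{lemma}\label{lem:discs}
If $\pi_1X$ is hyperbolic, there is a constant $M\geq 1$ such that $\area(P)\leq M|\partial P|$ for every minimal non-singular disc diagram $P\to X$.
\end{lemma}

\begin{proof}
A \emph{lens} for a path $ab$ of length $2$ in $X$ is a non-singular disc diagram with boundary path $ab(ab)^{-1}$. Choose a lens for each of the finitely many such paths that have one, and let $c$ bound their areas.

Let $m=|\partial P|$. If $m\leq 2$ then $\area(P)\leq B(0,2)$, so suppose $m\geq 3$. Then any two consecutive edges $ab$ of $\partial P$ have a lens: glue two copies of $P$ along the complementary arc of $\partial P$.

By Theorem~\ref{thm:disc} there is a disc diagram $D$ with the same boundary path as $P$ and with $\area(D)\leq Nm$. Regard the outer cell of the sphere $\widehat D$ as an $m$-gon $Q$. Let $x,y,z$ be consecutive corners of $Q$, with the sides between them reading $ab$. Draw a diagonal from $x$ to $z$, subdivide it at a new vertex $y'$, label it $ab$, and fill the quadrilateral $xyzy'$ with the chosen lens for $ab$. What remains of $Q$ is an $m$-gon with the same boundary label, in which $y$ and its two open sides have been moved into the interior of $Q$.

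Do this for each of the $m$ corners in turn. The final $m$-gon lies in the interior of $Q$, so it is an embedded closed disc in $\widehat D$. Removing its interior leaves a non-singular disc diagram $P'$ with the same boundary path as $P$, and with $\area(P')\leq(N+c)m$. The identification $\partial P\to\partial P'$ extends to a homeomorphism of discs, so $P'$ gives a refilling of $P$. By minimality, we may take $M=\max\{1,\,B(0,2),\,N+c\}$.
\end{proof}

\subsection{The area bound}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S'$ be a minimal refilling of $S$, and put $b=2g+n$. Let $M$ be as in Lemma~\ref{lem:discs}, and let $C$ be given by Proposition~\ref{prop:radius} with $\epsilon=1/(8Mb)$. Cut $S'$ into discs using Lemma~\ref{lem:cut}. These are minimal by Lemma~\ref{lem:pieces}, so Lemma~\ref{lem:discs} applies to each of them. Summing, and then using Proposition~\ref{prop:radius}, we find that
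\begin{align*}
\area(S')\ &\leq\ M|\partial S|+2Mb\big(2\,\rad(S')+1\big)\\
&\leq\ M|\partial S|+\tfrac12\area(S')+2Mb(2C+1).
\end{align*}
The theorem follows with $K=2M$ and $C_{gn}=4Mb(2C+1)$.
\end{proof}

\begin{remark}\label{rem:disconnected}
We used only that $\gamma(S)\leq 2g$ and that $S$ has at most $n$ boundary paths. For a disjoint union of diagrams with total genus $g$ and $n$ boundary paths, the inequality $\area(S')\leq k_{gn}|\partial S'|$ therefore holds for each component, and hence for the union.
\end{remark}

\begin{remark}\label{rem:genus}
The constant $C_{gn}$ in Theorem~\ref{thm:main} cannot be independent of $g$, even when $X$ is a single triangle. The barycentric subdivision of a triangulated closed orientable surface of genus $g$ folds combinatorially onto $X$. Removing one open $2$-cell gives a diagram $S$ with $|\partial S|=3$. A refilling with $v$ vertices and area $A$ has $(3A+3)/2$ edges, so $1-2g=v-(A+3)/2$. As $v\geq 3$, this forces $A>4g$.
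\end{remark}

\end{document}
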